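\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Space forms as $2k$-Einstein structures]{A short proof of the rigidity of space forms as $2k$-Einstein structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given that a compact non-flat space form has no infinitesimal $2k$-Einstein deformations and is isolated among $2k$-Einstein structures. This contains the theorems of de Lima and Santos. The argument rests on a count of coordinate planes and one Cauchy--Schwarz inequality, and it treats both signs of the curvature at once.
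\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $X$ is a closed connected $n$-manifold and $k$ is an integer with $2\leq 2k<n$. A double form of bi-degree $(p,q)$ is a section of $\Lambda^pT^*X\otimes\Lambda^qT^*X$. Double forms are multiplied by the rule
$$
(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta'),
$$
and those with $p=q$ commute with one another. A metric $g$ has bi-degree $(1,1)$. Its curvature tensor $R_g$ has bi-degree $(2,2)$, and is normalized so that $R_g(x\wedge y\otimes x\wedge y)$ is the sectional curvature when $x,y$ are orthonormal. Thus $g$ has constant curvature $\mu$ exactly when $R_g=\frac{\mu}{2}g^2$. In an orthonormal frame $\{e_i\}$, contraction is given by $(c_g\omega)(\xi\otimes\eta)=\sum_i\omega(e_i\wedge\xi\otimes e_i\wedge\eta)$. The $2k$-Ricci tensor and the $2k$-curvature are
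$$
\cR^{(2k)}_g=c_g^{2k-1}R_g^k,\qquad \cS^{(2k)}_g=\frac{1}{(2k)!}c_g^{2k}R_g^k,
$$
and $g$ is called $2k$-Einstein if $\cR^{(2k)}_g=\lambda g$ for some function $\lambda$; see \cite{L1}. For $k=1$ this is the Einstein condition.

A dot will denote linearization with respect to the metric. We write $\delta_g$ for minus the divergence, $\nu_g$ for the volume element, and $\mathcal I_g$ for the space of smooth symmetric $2$-tensors $h$ with $\delta_gh=0$ and $\tr_gh=0$. The next two notions are those studied by de Lima and Santos \cite{dLS}.

\begin{definition}
The space of infinitesimal deformations of a metric $g$ with $\cR^{(2k)}_g=\lambda g$ is
$$
\mathfrak M^{(2k)}_{[g]}=\{h\in\mathcal I_g;\ \dot\cR^{(2k)}_gh=\lambda h\}.
$$
\end{definition}

To speak of nearby metrics, fix an integer $s>n/2+2$. Let $\mathcal M^s$ be the space of metrics of Sobolev class $H^s$, and let $\mathcal V_g$ be the space of symmetric $2$-tensors $h$ of class $H^s$ such that
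$$
\delta_gh=0,\qquad \int_X\tr_gh\,\nu_g=0.
$$
Ebin's slice \cite{E} for the action of diffeomorphisms on metrics of fixed total volume is tangent to $\mathcal V_g$ at $g$. In \cite{dLS} the slice is described as the exponential of the smaller space $\mathcal I_g$. The following definition covers both versions.

\begin{definition}
Let $\mathfrak S_g$ be a $C^1$ submanifold of $\mathcal M^s$ through $g$ with $T_g\mathfrak S_g\subset\mathcal V_g$. The {\em pre-moduli space} $\mathcal E_{2k}(X)_g$ consists of the $2k$-Einstein metrics lying in $\mathfrak S_g$.
\end{definition}

The main theorem of \cite{dLS} says that $\mathfrak M^{(2k)}_{[g]}$ has finite dimension at a compact non-flat space form and vanishes at a spherical one. It is also proved there that spherical space forms are isolated in $\mathcal E_{2k}(X)_g$, and that for either sign of the curvature $\mathcal E_{2k}(X)_g$ is locally an analytic subset of a finite dimensional analytic manifold tangent to $\mathfrak M^{(2k)}_{[g]}$. Ca\'ula, de Lima and Santos \cite{CLS} later extended rigidity to a class of manifolds which includes the hyperbolic ones. We prove the results for space forms in this stronger form.

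\begin{theorem}\label{main}
Every compact non-flat space form $(X,g)$ has $\mathfrak M^{(2k)}_{[g]}=\{0\}$.
\end{theorem}

\begin{theorem}\label{main2}
Every compact non-flat space form $(X,g)$ is isolated in $\mathcal E_{2k}(X)_g$ for the $H^s$ topology, and hence for the $C^\infty$ topology.
\end{theorem}

The structure theorem then takes the following form.

\begin{theorem}\label{main3}
In a neighborhood of a compact non-flat space form, $\mathcal E_{2k}(X)_g$ is itself a real analytic manifold, of dimension zero, with tangent space $\mathfrak M^{(2k)}_{[g]}$.
\end{theorem}

The proofs in \cite{dLS} and \cite{CLS} compute $\dot\cR^{(2k)}_g$ explicitly in the algebra of double forms, as does Albin \cite{A}. The computation in \cite{dLS} requires a commutation formula for powers of $c_g$ and $g$, the linearization of $c_g$, and the linearization of the full curvature tensor with two of its contractions. The local structure of the moduli space is then obtained from an auxiliary elliptic operator, the divergence identity for the Lovelock tensor, a closed range argument and the analytic implicit function theorem.

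None of these steps is needed below. We keep only the trace-free part of $\cR^{(2k)}_g$ and evaluate it in a frame that stays orthonormal as the metric varies. Only sectional curvatures of coordinate planes then contribute, and counting them removes $k$ from the problem (Lemma \ref{count}). Theorem \ref{main} follows from one inequality, and Theorem \ref{main2} from Rellich's lemma. Apart from the Ricci, Bianchi and Bochner identities, we quote only the first variation of the Ricci tensor and basic facts about Sobolev spaces and elliptic operators.

What is offered here is the proof, and several of its ingredients have a history. It is well known in Lovelock gravity that the linearized field equations at a constant curvature metric are a multiple of the linearized Einstein equations; see \cite[Section 4]{DLS} for a derivation by contracting generalized Kronecker symbols. Lemma \ref{count} is the trace-free part of that fact. Its proof starts from Labbi's description of the Einstein--Lovelock tensor as a trace over a hyperplane \cite[Section 2.2]{L2}, and the numbers $K_I$ in it are Thorpe's sectional curvatures \cite{T} up to normalization. Lemmas \ref{vanish} and \ref{trace} belong to the Einstein theory of Berger and Ebin \cite{BE} and Koiso \cite{K}; see also \cite[Chapter 12]{B}. We include proofs, arranged so that the sign of the curvature plays no role. The compactness argument in Section \ref{rigid} is a standard one.

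\section{Some preliminary facts}

For any metric $\gamma$, let $\cZ^{(2k)}_\gamma$ be the $\gamma$-trace-free part of $\cR^{(2k)}_\gamma/(2k-1)!$. It vanishes exactly when $\gamma$ is $2k$-Einstein, and $\cZ^{(2)}_\gamma$ is the trace-free Ricci tensor. In Sections 2 to 4, $g$ has constant curvature $\mu\neq0$, and operators and norms without a subscript refer to $g$.

\begin{lemma}\label{count}
We have $\cZ^{(2k)}_g=0$ and
$$
\dot\cZ^{(2k)}_g=a\,\dot\cZ^{(2)}_g,\qquad\text{where}\quad
a=k\,(2k-2)!\binom{n-3}{2k-2}\Big(\frac{\mu}{2}\Big)^{k-1}\neq0.
$$
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be a $\gamma$-orthonormal basis of $T_xX$, with dual basis $\theta^1,\dots,\theta^n$. For a subset $J$ of $\{1,\dots,n\}$, write $e_J$ and $\theta^J$ for the corresponding wedge products in increasing order. The letter $I$ will stand for subsets with $2k$ elements, and $A,B$ for subsets with two elements. Put
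$$
K_I=R_\gamma^k(e_I\otimes e_I),\qquad K_A=R_\gamma(e_A\otimes e_A).
$$
By the definition of contraction, $\cR^{(2k)}_\gamma(e_1,e_1)=(2k-1)!\sum_{I\ni1}K_I$ and $\cS^{(2k)}_\gamma=\sum_IK_I$. Hence
\begin{equation}\label{hyper}
\cZ^{(2k)}_\gamma(e_1,e_1)=\frac{n-2k}{n}\,\cS^{(2k)}_\gamma-\sum_{I\not\ni1}K_I.
\end{equation}
Also, directly from the product rule, $\gamma^p=p!\sum_{|J|=p}\theta^J\otimes\theta^J$. For $\gamma=g$ this gives $K_I=(2k)!(\mu/2)^k$ in every orthonormal basis. The trace-free form $\cZ^{(2k)}_g$ is therefore constant on unit vectors, so it vanishes.

Now take $\gamma=g+th$ and a $g$-unit vector $v\in T_xX$. By Gram--Schmidt, choose the basis smoothly in $t$ with $e_1=v$ at $t=0$. Use it to identify $(T_xX,\gamma)$ with a fixed Euclidean space, so that only the components of the curvature depend on $t$. With a prime for $d/dt$ at $t=0$,
$$
(R^k)'=kR_g^{k-1}R'=k\,(2k-2)!\Big(\frac{\mu}{2}\Big)^{k-1}\sum_{|J|=2k-2}(\theta^J\otimes\theta^J)\,R'.
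$$
The product $(\theta^J\otimes\theta^J)(\theta^A\otimes\theta^B)$ takes the value $1$ on $e_I\otimes e_I$ if $A=B$ and $I=J\cup A$, and the value $0$ otherwise. Thus
$$
K_I'=k\,(2k-2)!\Big(\frac{\mu}{2}\Big)^{k-1}\sum_{A\subset I}K_A'.
$$
Each pair $A\not\ni1$ lies in exactly $\binom{n-3}{2k-2}$ of the sets $I\not\ni1$, and this number is positive because $2k<n$. Summing, we get
\begin{equation}\label{pairs}
\sum_{I\not\ni1}K_I'=a\sum_{A\not\ni1}K_A'.
\end{equation}
Since $\cZ^{(2k)}_g=0$, the form $\dot\cZ^{(2k)}_gh$ is trace-free, and the derivative of the left side of (\ref{hyper}) is $(\dot\cZ^{(2k)}_gh)(v,v)$. The same holds with $1$ in place of $k$. By (\ref{hyper}) and (\ref{pairs}), the trace-free form $\dot\cZ^{(2k)}_gh-a\,\dot\cZ^{(2)}_gh$ has the same value on all unit vectors $v$, so it vanishes too.
\end{proof}

For $k=1$ the linearization is classical. By \cite[Theorem 1.174]{B},
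$$
2\,\dot{\Ric}_gh=\nabla^*\nabla h+\Ric_g\circ h+h\circ\Ric_g-2\mathring{R}h-2\delta^*\delta h-\nabla du,\qquad u=\tr h,
$$
where $\delta^*$ is the adjoint of $\delta$ and $\mathring R$ is the action of the curvature on symmetric $2$-tensors. In our case $\Ric_g=(n-1)\mu g$ and $\mathring Rh=\mu(ug-h)$. Let $P$ be the linearization at $g$ of the map $\gamma\mapsto2(\Ric_\gamma-(n-1)\mu\gamma)$, which vanishes at $g$. Then $2\dot\cZ^{(2)}_gh$ is the trace-free part of
\begin{equation}\label{P}
Ph=\nabla^*\nabla h+2\mu h-2\mu ug-\nabla du-2\delta^*\delta h.
\end{equation}

\section{The proof of Theorem \ref{main}}

Let $h\in\mathfrak M^{(2k)}_{[g]}$ and $g_t=g+th$, so that $\cR^{(2k)}_{g_t}-\lambda g_t=O(t^2)$. Taking $g_t$-trace-free parts gives $\dot\cZ^{(2k)}_gh=0$, and then $\dot\cZ^{(2)}_gh=0$ by Lemma \ref{count}. The theorem is thus a consequence of the next lemma.

\begin{lemma}\label{vanish}
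If $h\in\mathcal I_g$ and $\dot\cZ^{(2)}_gh=0$, then $h=0$.
\end{lemma}

\begin{proof}
By (\ref{P}), $Ph=\nabla^*\nabla h+2\mu h$. This is already trace-free, so it is zero. In an orthonormal frame, with repeated indices summed, the Ricci identity reads
$$
\nabla_i\nabla_jh_{il}=\nabla_j\nabla_ih_{il}+\mu(nh_{jl}-ug_{jl})=n\mu h_{jl}.
$$
Integrating by parts and using the Cauchy--Schwarz inequality, we find
$$
n|\mu|\int_X|h|^2\nu_g=\Big|\int_X\nabla_ih_{jl}\,\nabla_jh_{il}\,\nu_g\Big|
\leq\int_X|\nabla h|^2\nu_g=-2\mu\int_X|h|^2\nu_g.
$$
As $n>2$ and $\mu\neq0$, this forces $h=0$.
\end{proof}

\section{The proof of Theorems \ref{main2} and \ref{main3}}\label{rigid}

Tangent vectors to the slice need not be trace-free, so we first deal with the trace.

\begin{lemma}\label{trace}
If $h\in\mathcal V_g$ is smooth and $\dot\cZ^{(2)}_gh=0$, then $h\in\mathcal I_g$.
\end{lemma}

\begin{proof}
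We have $Ph=fg$ for some function $f$. The contracted Bianchi identity says that $\delta_\gamma+\frac12d\tr_\gamma$ annihilates $\Ric_\gamma-(n-1)\mu\gamma$ for every metric $\gamma$. Differentiating at $g$, where the latter tensor vanishes, gives
$$
0=\Big(\delta+\frac12d\tr\Big)(fg)=\frac{n-2}{2}\,df.
$$
The trace of (\ref{P}) is $nf=2(\Delta u-(n-1)\mu u)$, where $\Delta=\delta d$. Bochner's formula now yields
$$
\nabla^*\nabla du=d\Delta u-(n-1)\mu\,du=\frac n2\,df=0.
$$
So $du$ is parallel, and it vanishes where $u$ is largest. Hence $u$ is constant, and $u=0$ because its integral is zero.
\end{proof}

Consider the second order operator
$$
Dh=(\dot\cZ^{(2)}_gh,\ \nabla\delta h).
$$
Its principal symbol is injective. Indeed, let $h$ lie in the kernel of the symbol at a unit vector $\xi$. The second component gives $h(\xi,\cdot)=0$. By (\ref{P}), the first then gives $h+u\,\xi\otimes\xi=fg$ for some number $f$. Evaluating on $(\xi,\xi)$ we get $u=f$, and taking the trace we get $2u=nf$. Thus $u=f=0$ and $h=0$.

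It follows that $D^*D$ is elliptic. Consequently, solutions of $Dh=0$ are smooth, and
\begin{equation}\label{est}
\|h\|_{H^s}\leq C\big(\|Dh\|_{H^{s-2}}+\|h\|_{L^2}\big).
\end{equation}

Suppose, contrary to Theorem \ref{main2}, that there are $2k$-Einstein metrics $g_j\neq g$ in $\mathfrak S_g$ which converge to $g$ in $H^s$. Writing $\mathfrak S_g$ near $g$ as a graph over its tangent space, we have
$$
g_j=g+h_j+o(\|h_j\|_{H^s}),\qquad 0\neq h_j\in\mathcal V_g,\qquad h_j\to0.
$$
The tensor $\cZ^{(2k)}_\gamma$ is a polynomial in $\gamma$, $\gamma^{-1}$, $\nabla\gamma$ and $\nabla^2\gamma$, and $H^{s-2}$ is a Banach algebra since $s-2>n/2$. So $\gamma\mapsto\cZ^{(2k)}_\gamma$ is a smooth map from $\mathcal M^s$ to $H^{s-2}$. Lemma \ref{count}, which extends to $H^s$ by density, gives
$$
0=\cZ^{(2k)}_{g_j}=a\,\dot\cZ^{(2)}_gh_j+o(\|h_j\|_{H^s})\qquad\text{in }H^{s-2}.
$$
As $a\neq0$ and $\delta h_j=0$, the tensors $w_j=h_j/\|h_j\|_{H^s}$ satisfy $Dw_j\to0$ in $H^{s-2}$. By Rellich's lemma a subsequence is Cauchy in $L^2$, and by (\ref{est}) it is Cauchy in $H^s$. Its limit $w\in\mathcal V_g$ has norm one and solves $Dw=0$, so it is smooth. Lemmas \ref{trace} and \ref{vanish} give $w=0$, a contradiction. This proves Theorem \ref{main2}.

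Near $g$ the pre-moduli space is therefore the single point $g$. This is an analytic manifold with tangent space $\{0\}$, which equals $\mathfrak M^{(2k)}_{[g]}$ by Theorem \ref{main}. Theorem \ref{main3} follows.

\section{Further comments and questions}

The proof of Lemma \ref{count} uses little about $g$. It applies to any Einstein metric with $R_g^{k-1}=\mu_kg^{2k-2}$ for a constant $\mu_k\neq0$, which is the setting of \cite{CLS}. The same count, applied to $R_g^k=\mu_kg^{2k-2}R_g$, shows that $\cZ^{(2k)}_g=0$, and the rest is unchanged, with $\mu_k$ in place of $(\mu/2)^{k-1}$. In another direction, write $a_k$ for the constant in Lemma \ref{count}. The argument of Section \ref{rigid} shows that a compact non-flat space form is isolated in its slice among solutions of the Lovelock equation $\sum_k\alpha_k\cZ^{(2k)}_\gamma=0$ whenever $\sum_k\alpha_ka_k\neq0$.

Because it proceeds by contradiction, Section \ref{rigid} gives no estimate for the size of the neighborhood in Theorem \ref{main2}. It would be interesting to replace that neighborhood by an explicit pinching condition, in line with a question raised in \cite{dLS}.

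\begin{thebibliography}{dLS}

\bibitem[A]{A} P. Albin, \emph{Poincar\'e-Lovelock metrics on conformally compact manifolds}, Adv. Math. \textbf{367} (2020); arXiv:1901.02344.

\bibitem[BE]{BE} M. Berger and D. Ebin, \emph{Some decompositions of the space of symmetric tensors on a Riemannian manifold}, J. Differential Geom. \textbf{3} (1969), 379--392.

\bibitem[B]{B} A. L. Besse, \emph{Einstein manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem[CLS]{CLS} T. Ca\'ula, L. L. de Lima and N. L. Santos, \emph{Deformation and rigidity results for the $2k$-Ricci tensor and the $2k$-Gauss-Bonnet curvature}, Math. Nachr. \textbf{286} (2013); arXiv:1208.1801.

\bibitem[dLS]{dLS} L. L. de Lima and N. L. Santos, \emph{Deformations of $2k$-Einstein structures}, J. Geom. Phys. \textbf{60} (2010); arXiv:1002.4387.

\bibitem[DLS]{DLS} D. O. Devecio\u{g}lu, U. Lindstr\"om and \"O. Sar{\i}o\u{g}lu, \emph{On the maximally symmetric vacua of generic Lovelock gravities}, arXiv:2408.08094.

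\bibitem[E]{E} D. G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970, 11--40.

\bibitem[K]{K} N. Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math. \textbf{15} (1978), 419--433.

\bibitem[L1]{L1} M.-L. Labbi, \emph{Variational properties of the Gauss-Bonnet curvatures}, Calc. Var. Partial Differential Equations \textbf{32} (2008), 175--189.

\bibitem[L2]{L2} M.-L. Labbi, \emph{Riemannian curvature: variations on different notions of positivity}, arXiv:math/0611371.

\bibitem[T]{T} J. A. Thorpe, \emph{Sectional curvatures and characteristic classes}, Ann. of Math. (2) \textbf{80} (1964), 429--443.

\end{thebibliography}

\end{document}
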